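\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\setlist[enumerate,1]{label=(\alph*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\title{\scshape Identifying moral hazard\\without lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study what an agent's choices between ordinary, non-random wage contracts reveal about her beliefs, effort costs and utility of money, when utility may depend arbitrarily on output. For beliefs with full support, I characterise the identified set exactly, without smoothness assumptions and using only contracts near a given one. This set is finite-dimensional, and it is a single point unless behaviour obeys one of two explicit kinds of conservation law. Among textbook models with unbounded utility, wage contracts reveal everything that lotteries would. If utility does not depend on output, then identification can fail only when behaviour is consistent with costless effort. I use these results to measure relative confidence and optimism without lotteries. The main theorem applies equally to variational and other translation-invariant models of choice under uncertainty.
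\end{abstract}

\section{Introduction}
\label{sec:intro}

A worker turns down a salary in favour of a commission. She may believe that she can raise her sales at little cost, or she may be tolerant of risk, or she may value money more when she is successful. Any attempt to measure overconfidence or optimism from contract choices must tell these explanations apart.

\citet{Sinander} shows how to do so in the moral-hazard model, under two assumptions. The first is that the analyst observes choices between contracts that pay \emph{lotteries}, which the agent evaluates by expected utility. The second is that the utility of money does not depend on output. Utility can then be measured first, from lotteries alone, and the agent's perceived cost of influencing output can be measured afterwards. Both assumptions are restrictive. Employment and insurance contracts rarely pay lotteries, and the value of money may well depend on whether one has fallen ill or lost one's job.

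In this paper, I drop both assumptions. There are $n$ output levels, and a contract specifies a sure wage $w_s$ for each output level $s$. The agent values it at
\[
	\max_{e \in E} \left[ \sum_{s=1}^n P_e(s) u_s(w_s) - C(e) \right],
\]
where $C(e)$ is the cost of effort $e$ and $P_e$ is the output distribution that she believes it to produce. The analyst knows none of $E$, $C$, $P$ and $u_1,\dots,u_n$. The only data are the agent's rankings of contracts, possibly just those near a single contract. For an agent who cannot influence output, such data famously say nothing about beliefs beyond their support. The question is how much they say about an agent who can.

My main result (Theorem~\ref{thm:main}) answers this question for beliefs with full support, by listing all of the models that generate the same data as a given one. If a rival model has utilities $\varphi_s \circ u_s$, then necessarily
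\[
	\frac{1}{\varphi_s'(x)} = \beta x + a_s + \sum_{j=1}^m b_{js} \ee^{-\lambda_j x} .
\]
Each term is admissible exactly if a certain statistic of the agent's behaviour is the same under all contracts, a property that I call a \emph{conservation law}. Although the unknowns are arbitrary functions, the identified set thus has dimension at most $n$. Absent a non-trivial conservation law, the data determine the agent's utilities and costs up to normalisation, and her belief about output under each contract.

I then work out what this means for the models used in contract theory. Among models with full support and with utility unbounded on at least one side, lotteries are redundant: two agents who rank wage contracts alike must rank lottery contracts alike (Theorem~\ref{thm:regular}). Beliefs are identified in this class if and only if the distributions $P_e$ span $\R^n$, which is the condition that \citet{Dreze87} found for costless effort with lotteries. Local data can also suffice. With finitely many effort levels, it is enough that the agent use $n+1$ of them with linearly independent vectors $(P_e,C(e))$. With binary output and smooth costs, local data identify the model if and only if the cost is not entropic.

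Finally, I consider output-independent utility. Here there is a single obstacle to identification: the agent may behave as if effort were costless (Theorem~\ref{thm:indep}). I also show how to recognise equal utility increments directly from the ranking of wage contracts. This yields lottery-free tests of Sinander's relations `more confident than' and `more optimistic than'.

The proofs rest on a symmetry. Since effort costs enter additively, giving the agent one more util at every output level does not alter her ranking of contracts. A rival model supplies a second such symmetry. The commutator of two symmetries is a third, and this fact forces a certain linear operator to be self-adjoint. The exponents $\lambda_j$ are its eigenvalues.

\subsection{Related literature}

The moral-hazard model is that of \citet{Holmstrom} and \citet{GH}. The idea that moral hazard can separate beliefs from state-dependent utility is due to \citet{Dreze61,Dreze87}; see \citet{DR} for a survey. Dr\`eze assumes costless effort and uses lotteries. \citet{CMMR} and \citet{Sinander} allow for costs, the latter by way of the variational model of \citet{MMR}. The closest result to mine is due to \citet{Mononen}, who identifies state-dependent utilities and probabilities under a full-dimensionality condition for the dual-self models of \citet{CFIL}. These papers work in the Anscombe--Aumann framework, in which each utility function is affine in lotteries. My main task is to determine the \emph{shapes} of the utility functions without that structure.

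\citet{Baccelli} studies a simple case of moral hazard in Savage's framework, and argues that moral hazard does not in general suffice to identify beliefs. Theorem~\ref{thm:main} delimits the failures, for monetary payoffs and finitely many outputs. Other approaches to identifying beliefs use further data, on actions \citep{Karni}, on responses to information \citep{Lu} or on a proxy variable \citep{Tsakas}.

For state-independent utility, lotteries can be replaced by subjective mixtures if preferences are biseparable \citep{GMMS}, which under costly effort they typically are not, or by a second stage of uncertainty \citep{Webb}. \citet{Strzalecki} emphasises that multiplier preferences cannot be distinguished from expected utility on Savage acts. Theorem~\ref{thm:indep} shows that, for moral-hazard models, a multiple-prior version of this example is the only one. That theorem is also related to the classification of measurement structures by their automorphism groups \citep{LN,Alper}, in which interval scales go together with `dual bilinear' utility. That theory concerns a single, globally defined transformation of the outcome scale, whereas Theorem~\ref{thm:main} concerns $n$ different ones, defined locally.

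Mathematically, Theorem~\ref{thm:main} describes the infinitesimal symmetries of the `web' formed by the indifference surfaces and the coordinate hyperplanes. For smooth webs in the plane ($n=2$), the study of such symmetries goes back to \citet{Cartan}. One step of my proof uses the two-period argument of \citet{FW}.

\subsection{Roadmap}

Section~\ref{sec:setting} sets out the model, and section~\ref{sec:set} characterises its identified set. Section~\ref{sec:ident} derives conditions for identification. Section~\ref{sec:indep} treats output-independent utility, and section~\ref{sec:conf} treats confidence and optimism. The longer proofs are in the appendices.

\section{Setting}
\label{sec:setting}

The output levels are $S = \{1,\dots,n\}$, where $n \geq 2$. The wage paid at output $s$ lies in a non-empty open interval $\Pi_s \subseteq \R$, which may be arbitrarily short. A \emph{contract} is an element of $W = \prod_{s \in S} \Pi_s$. The data consist of the agent's preference $\succeq$ on $W$.

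\subsection{Definitions and conventions}

Write $\Delta(S)$ for the simplex, $\delta_s$ for the $s$th unit vector and $\one = (1,\dots,1)$. A \emph{box} is a product of non-empty open intervals. Distances are in the maximum norm, and `a.e.' refers to Lebesgue measure.

A \emph{utility profile} $u$ consists of continuous and strictly increasing functions $u_s : \Pi_s \to \R$. We write $u(w) = (u_s(w_s))_{s \in S}$ and $U_s = u_s(\Pi_s)$, and let $U$ be the box $\prod_s U_s$.

A \emph{valuation} is a weakly increasing function $I : \R^n \to \R$ such that $I(f + t\one) = I(f) + t$ for all $f \in \R^n$ and $t \in \R$. A valuation is $1$-Lipschitz, so its gradient
\[
	p(f) = \nabla I(f)
\]
exists a.e. The gradient lies in $\Delta(S)$ and satisfies $p(f+t\one) = p(f)$.

\begin{definition}
A \emph{model} is a pair $(I,u)$, consisting of a valuation and a utility profile, that has \emph{full support}: for each compact $K \subset U$, there is an $\varepsilon>0$ such that $p_s(f) \geq \varepsilon$ for every $s$ and a.e.\ $f \in K$. The pair \emph{represents} $\succeq$ if $w \succeq w'$ is equivalent to $I(u(w)) \geq I(u(w'))$.
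\end{definition}

\subsection{The moral-hazard model}

A \emph{textbook} valuation has the form
\[
	I(f) = \max_{e \in E} \, [ P_e \cdot f - C(e) ],
\]
where $E$ is a non-empty compact metric space, $e \mapsto P_e \in \Delta(S)$ is continuous, and $C : E \to \R$ is lower semi-continuous with minimum zero. More generally, a \emph{moral-hazard} valuation has Sinander's parsimonious form
\begin{equation}
	I(f) = \max_{p \in \Delta(S)} \, [ p \cdot f - c(p) ],
	\label{eq:mh}
\end{equation}
where $c : \Delta(S) \to [0,\infty]$ is convex and lower semi-continuous with minimum zero. We then also write $(c,u)$ for $(I,u)$. By convex duality, these are exactly the convex valuations with $I(0)=0$.

Where it exists, $p(f)$ is the unique maximiser in \eqref{eq:mh}. Thus $p(u(w))$ is the agent's \emph{belief} about output under the contract $w$. For moral-hazard valuations, full support is an observable property: it holds if and only if raising any one wage makes the agent strictly better off.\footnote{For the `if' part, note that any subgradient $p$ at $f$ satisfies $p_s \geq [I(f) - I(f - t\delta_s)]/t$. For small $t>0$, the right-hand side is continuous and positive on $K$.}

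\begin{remark}
Theorem~\ref{thm:main} does not require convexity. It therefore also covers variational and maxmin preferences, and agents who both exert effort and dislike ambiguity, provided that full support holds.
\end{remark}

\subsection{Identification}

Let $(I,u)$ and $(J,v)$ be models that represent the same preference. Call them \emph{equivalent} if $v_s = k u_s + l_s$ for every $s$, for some $k>0$ and $l \in \R^n$. In that case $J(kf+l)$ is an increasing function of $I(f)$ on $U$, and moving $f$ along $\one$ shows that this function has constant slope $k$. Equivalent models therefore assign the same belief to each contract. If they are moral-hazard models, then the cost of any chosen distribution $p$ is $c(p)$ in the first and $k c(p) + l \cdot p$, plus a constant, in the second. Lotteries would not remove this indeterminacy.

A model is \emph{identified} if every model that represents the same preference is equivalent to it. It is \emph{identified among} a class of models if this is true of every such model in the class.

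\section{The identified set}
\label{sec:set}

In this section, I describe some ways in which identification can fail, and then show that all failures are of the same two kinds.

\subsection{Conservation laws}

\begin{definition}
\label{def:law}
Fix a model $(I,u)$. An \emph{affine law} is a pair $(\beta,a) \in \R \times \R^n$ such that
\[
	a \cdot p(f) + \beta \, [\, p(f) \cdot f - I(f) \,]
\]
is a.e.\ constant on $U$. It is \emph{trivial} if $\beta=0$ and $a$ is a multiple of $\one$. An \emph{exponential law} is a pair $(\lambda,b)$, with $\lambda \in \R \setminus \{0\}$ and $b \in \R^n$, such that
\[
	\sum_{s \in S} b_s \, p_s(f) \, \ee^{-\lambda [ f_s - I(f) ]}
\]
is a.e.\ constant on $U$. It is \emph{trivial} if $b=0$.
\end{definition}

In a moral-hazard model, $p(f) \cdot f - I(f)$ is the cost $c(p(f))$. An affine law is then a linear relation between the distributions that the agent chooses and what they cost her.

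\begin{example}[limited influence]
\label{ex:dreze}
In a textbook model, suppose that $a \cdot P_e = 0$ for every $e$, where $a \neq 0$. Then $(0,a)$ is a non-trivial affine law. Scale $a$ so that $|a_s|<1$ for every $s$. Multiplying each $P_e(s)$ by $1+a_s$ and dividing $u_s$ by $1+a_s$ produces a non-equivalent textbook model with the same preference. This is the failure known to Dr\`eze.
\end{example}

\begin{example}[entropic cost]
\label{ex:entropy}
Write $D(p \,\|\, q) = \sum_s p_s \log(p_s/q_s)$. Let $c(p) = D(p \,\|\, q)/\lambda$, where $\lambda>0$ and $q \in \Delta(S)$ has full support. Then
\[
	I(f) = \frac{1}{\lambda} \log \sum_s q_s \ee^{\lambda f_s}
	\quad \text{and} \quad
	p_s(f) \ee^{-\lambda [f_s - I(f)]} = q_s ,
\]
so $(\lambda,b)$ is an exponential law for every $b$. This agent believes that she can produce any output distribution. Yet she ranks contracts just like an agent with utilities $\ee^{\lambda u_s}$ who believes that she has no influence at all.
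\end{example}

\begin{example}[costless effort]
\label{ex:costless}
Let $I(f) = \max_{q \in P} q \cdot f$, where $P$ is a compact convex set of full-support distributions. Then $(1,0)$ is an affine law. If utilities are positive, then the same preference is represented by the utilities $\log u_s$ and the valuation
\[
	J(y) = \log \max_{q \in P} \sum_s q_s \ee^{y_s} .
\]
By Example~\ref{ex:entropy}, this is the moral-hazard valuation with cost $c_P(p) = \min_{q \in P} D(p \,\|\, q)$.
\end{example}

\subsection{Characterisation}

\begin{theorem}
\label{thm:main}
Let the model $(I,u)$ represent $\succeq$. For a utility profile $v$, the following are equivalent:
\begin{enumerate}
	\item \label{it:rep} Some model $(J,v)$ represents $\succeq$.
	\item \label{it:form} Each $\varphi_s = v_s \circ u_s^{-1}$ has a positive derivative everywhere, and there are an affine law $(\beta,a)$ and finitely many exponential laws $(\lambda_j,b_j)$ of $(I,u)$ such that
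	\begin{equation}
		\frac{1}{\varphi_s'(x)} = \beta x + a_s + \sum_{j=1}^m b_{js} \ee^{-\lambda_j x}
		\quad \text{for all $s \in S$ and $x \in U_s$.}
		\label{eq:form}
	\end{equation}
\end{enumerate}
In that case, for a.e.\ $f \in U$, the belief that $(J,v)$ assigns to the contract $u^{-1}(f)$ is proportional to $( p_s(f)/\varphi_s'(f_s) )_{s \in S}$. Furthermore, as the laws vary, the right-hand sides of \eqref{eq:form} form a vector space of dimension at most $n+1$.
\end{theorem}

Equivalent models correspond to proportional right-hand sides. Modulo equivalence, the identified set is therefore parametrised by a convex set of dimension at most $n$. The bound is attained when $I$ is linear and $u$ is bounded, since every $(\beta,a)$ is then an affine law.

The proof is in appendix~\ref{app:main}. To see where it starts, write $J \circ \varphi = \varphi_0 \circ I$, where $\varphi(f) = (\varphi_s(f_s))_{s \in S}$ and $\varphi_0$ is increasing, and let $g_s = 1/\varphi_s'$. Differentiating, and using the fact that the rival's beliefs sum to one, gives
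\begin{equation}
	\sum_{s \in S} p_s(f) g_s(f_s) = g_0(I(f)) .
	\tag{$\star$}
	\label{eq:star}
\end{equation}
The problem is thus linear in inverse marginal utilities. The work lies in solving \eqref{eq:star} for an arbitrary valuation $I$.

\begin{corollary}
\label{cor:ident}
A model whose conservation laws are all trivial is identified. If $u$ is bounded, then the converse holds. Two non-equivalent models of the same preference assign different beliefs to $u^{-1}(f)$ for a.e.\ $f \in U$.
\end{corollary}

\begin{proof}
The model $(J,v)$ is equivalent to $(I,u)$ exactly if the functions $g_s$ in \eqref{eq:form} all equal the same constant. This gives the first claim. If $u$ is bounded, then adding a large constant to the terms generated by a non-trivial law makes them positive, which gives the second. If beliefs agree on a set of positive measure, then the analytic functions $f \mapsto g_s(f_s) - g_r(f_r)$ vanish on that set, hence on all of $U$. The functions $g_s$ then equal a common constant.
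\end{proof}

The rival valuation supplied by the converse in Corollary~\ref{cor:ident} need not be convex. In the non-identification results below, the rival is always itself a moral-hazard model.

\section{Identification of the moral-hazard model}
\label{sec:ident}

In this section, I translate Theorem~\ref{thm:main} into conditions on primitives. The first result uses a wide range of wages. The other two apply however short the intervals $\Pi_s$ are.

\subsection{Lotteries are redundant}

Call a model \emph{regular} if (i) there is an $\varepsilon>0$ such that $p_s(f) \geq \varepsilon$ for every $s$ and a.e.\ $f \in \R^n$, and (ii) the functions $u_s$ are either all unbounded above or all unbounded below. A textbook model satisfies (i) under the usual assumption that every $P_e$ has full support. Constant absolute and constant relative risk aversion both deliver the unboundedness in (ii), on their natural domains.

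A \emph{random contract} specifies a finite-support lottery on $\Pi_s$ for each $s$. A model ranks random contracts by applying $I$ to the vector of expected utilities.

\begin{theorem}
\label{thm:regular}
\leavevmode
\begin{enumerate}
	\item If two regular models $(I,u)$ and $(J,v)$ represent the same preference on $W$, then each $v_s$ is a positive affine transformation of $u_s$, and the two models rank all random contracts alike.
	\item A regular textbook model is identified among regular models if and only if $\{ P_e : e \in E \}$ spans $\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The expressions in Definition~\ref{def:law} are unchanged when $f$ is replaced by $f + t\one$. By (ii), the sets $U + t\one$ with $t$ an integer cover $\R^n$. Every conservation law of a regular model therefore holds a.e.\ on $\R^n$.

We claim that every exponential law $(\lambda,b)$ of a regular model is trivial. Fix $s$, and let $\sigma$ be the sign of $\lambda$. For each positive integer $N$, choose a point $f^N$ within distance one of $-\sigma N \delta_s$ at which both the law and the bound in (i) hold. Since $\varepsilon \leq p_s \leq 1-\varepsilon$ a.e., the number $I(-\sigma N \delta_s) - I(0)$ lies between $-\sigma \varepsilon N$ and $-\sigma(1-\varepsilon)N$. Hence
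\[
	\lambda [ f^N_s - I(f^N) ] \to -\infty
	\quad \text{and} \quad
	\lambda [ f^N_r - I(f^N) ] \to \infty \quad \text{for $r \neq s$.}
\]
All terms of the conserved sum except the $s$th thus vanish in the limit, and the $s$th diverges unless $b_s=0$. This proves the claim.

For (a), Theorem~\ref{thm:main} and the claim give $1/\varphi_s'(x) = \beta x + a_s$. Exchanging the two models shows that $1/(\varphi_s^{-1})'$ is affine as well. If $\beta$ were non-zero, then $\varphi_s(x)$ would equal $\beta^{-1} \log(\beta x + a_s)$ plus a constant, and $1/(\varphi_s^{-1})'(y)$ would be a positive multiple of $\ee^{-\beta y}$. So $\beta=0$, and each $\varphi_s$ is affine. A random contract with expected-utility vector $f \in U$ under $u$ therefore has expected-utility vector $\varphi(f)$ under $v$. Since $J \circ \varphi$ is a strictly increasing transformation of $I$ on $U$, the two rankings agree.

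For (b), Example~\ref{ex:dreze} proves necessity. For sufficiency, (a) shows that any regular rival has $1/\varphi_s' = a_s$, where $a \cdot p(f)$ equals some constant $a_0$ a.e.\ on $\R^n$. Then $I$ is constant in the direction $\xi = a - a_0\one$. Thus $t \, \xi \cdot P_e - C(e) \leq I(t\xi) = 0$ for every $t \in \R$ and $e \in E$, so $\xi$ is orthogonal to every $P_e$. Hence $\xi=0$, and the rival is equivalent.
\end{proof}

\subsection{Finitely many effort levels}

Say that an effort level is \emph{used} if it is optimal throughout some non-empty open set of contracts.

\begin{proposition}
\label{prop:finite}
Consider a textbook model in which $E$ is finite and every $P_e$ has full support. If the vectors $(P_e,C(e))$ of the used effort levels span $\R^{n+1}$, then the model is identified. If they do not, and $u$ is bounded below, then a non-equivalent moral-hazard model represents the same preference.
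\end{proposition}

The analyst need not know that $E$ is finite: the conclusion rules out rival models of every kind.

\begin{proof}
The open sets on which a given effort level is optimal cover almost all of $U$. By continuity, deleting the unused effort levels does not alter $I$ on $U$, so assume that all are used.

Where $e$ is optimal, $f_s - I(f) = (\delta_s - P_e) \cdot f + C(e)$. The vectors $\delta_s - P_e$ are distinct and non-zero, so the functions $\ee^{-\lambda[f_s - I(f)]}$ and the constant function are linearly independent on any such open set. Hence all exponential laws are trivial. The pair $(\beta,a)$ is an affine law, with constant value $a_0$, exactly if $(a - a_0\one,\beta)$ is orthogonal to every $(P_e,C(e))$. The first claim follows by Corollary~\ref{cor:ident}.

For the second, let $(a,\beta) \neq 0$ be orthogonal to every $(P_e,C(e))$. If $\beta=0$, then Example~\ref{ex:dreze} applies. Otherwise we may take $\beta=1$, so that $I(f) = \max_e P_e \cdot (f+a)$. Example~\ref{ex:costless} then supplies a rival with utilities $\log(u_s + a_s + k)$, for any large $k$.
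\end{proof}

\subsection{Smooth costs}

Suppose that $I$ is twice continuously differentiable on $U$. Its Hessian $H(f)$ describes how beliefs respond to incentives. Call $\lambda$ a \emph{response rate at $f$} if
\[
	H(f) \xi = \lambda \operatorname{diag}(p(f)) \, \xi
	\quad \text{for some $\xi \neq 0$ with $p(f) \cdot \xi = 0$.}
\]
In words, a small utility bonus $\xi$ changes the log-probabilities by $\lambda\xi$. There are at most $n-1$ response rates at each $f$.

\begin{proposition}
\label{prop:smooth}
Let $(I,u)$ be a model with $I$ twice continuously differentiable on $U$. If no number is a response rate at every $f \in U$, then the model is identified.
\end{proposition}

In particular, it is enough that two contracts have no response rate in common.

\begin{proof}
Suppose that there is a non-trivial law. If it is affine, let $\lambda=0$ and $\gamma(f) = \beta f + a$. If it is exponential, let $\gamma_s(f) = b_s \ee^{-\lambda f_s}$. Put $\xi(f) = \gamma(f) - [p(f) \cdot \gamma(f)]\one$. By continuity, the law holds everywhere on $U$. Differentiating it and using $H\one=0$ gives $H\xi = \lambda \operatorname{diag}(p)\xi$. The vector $\xi(f)$ vanishes only where $\gamma(f)$ is a multiple of $\one$, which by non-triviality is a nowhere dense set. So $\lambda$ is a response rate on a dense subset of $U$. Normalising $\xi$ and taking limits shows that it is one everywhere. The result follows by Corollary~\ref{cor:ident}.
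\end{proof}

\begin{example}[binary output]
Let $n=2$, and write $p$ for the probability of output $2$. Suppose that $c$ has a continuous and positive second derivative on $(0,1)$, and that the optimal $p$ is interior under every contract in $W$. The first-order condition is $c'(p) = f_2 - f_1$, and the only response rate is $1/[p(1-p)c''(p)]$. If this rate is constant on the interval of chosen probabilities, then up to a constant, $c$ agrees there with one of the costs in Example~\ref{ex:entropy}, and identification fails. Otherwise Proposition~\ref{prop:smooth} applies. The model is therefore identified if and only if $c$ is not entropic on that interval. In particular, every such model with a quadratic cost is identified.
\end{example}

\section{Output-independent utility}
\label{sec:indep}

From now on, let $\Pi_s = \Pi$ for every $s$. Call a model \emph{output-independent} if its utility functions $u_s$ all equal a single function, also denoted $u$. A \emph{costless representation} of $\succeq$ consists of a non-empty compact convex set $P \subseteq \Delta(S)$ and a continuous and strictly increasing $z : \Pi \to \R$ such that $w \mapsto \max_{q \in P} \sum_s q_s z(w_s)$ represents $\succeq$.

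\begin{theorem}
\label{thm:indep}
Let $\succeq$ be represented by an output-independent moral-hazard model.
\begin{enumerate}
	\item If $\succeq$ has no costless representation, then the model is identified among output-independent models.
	\item If $\succeq$ has a costless representation $(P,z)$, then up to equivalence, its output-independent moral-hazard representations are $(P,z)$ itself and the models $(c_P, \log(z-k))$ with $k \in \R$ and $k \leq \inf z$.
\end{enumerate}
\end{theorem}

Thus Example~\ref{ex:costless} is the only way in which risk attitude can be confounded with perceived influence over output. The proof is in appendix~\ref{app:indep}.

Full support can be dispensed with if utility is unbounded on both sides, as in Sinander's identification result. An \emph{unbounded pair} $(c,u)$ consists of a cost function as in \eqref{eq:mh} and an increasing bijection $u : \Pi \to \R$, with no restriction on supports. It is \emph{noisy} if the gradient $p(f)$ exists and is non-degenerate for at least one $f$.

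\begin{proposition}
\label{prop:noisy}
Let $(c,u)$ and $(c',v)$ be unbounded pairs that represent the same preference on $W$. If $(c,u)$ is noisy, then $v = ku+l$ and $c' = kc$ for some $k>0$ and $l \in \R$.
\end{proposition}

Some noise is necessary. If $I(f) = \max\{f_1,f_2-1\}$, then $u$ may be replaced by $\varphi \circ u$ for any increasing bijection $\varphi$ of $\R$ such that $\varphi(x+1) = \varphi(x)+1$.

\begin{proof}
Write $I$ and $J$ for the two valuations, and let $\varphi = v \circ u^{-1}$. Choose $f^\circ$ so that the support $T$ of $p(f^\circ)$ has the largest possible size. Then $|T| \geq 2$. The gradient of a convex function is continuous on the set where it exists, so there is an open cube $Q$ around $f^\circ$ on which every gradient has support containing $T$, hence equal to $T$.

Fix $t \in \R$. On $Q + t\one$, the function $I$ is strictly increasing in the coordinates in $T$ and independent of the others. The same is then true of $J$ on the box $\varphi(Q+t\one)$. On these boxes, the maxima defining $I$ and $J$ may therefore be taken over $\Delta(T)$. This gives two models with output set $T$ that represent the same preference. By Theorem~\ref{thm:main}, $1/\varphi'$ has the form \eqref{eq:form} near $f^\circ_s + t$, for $s \in T$. Since $t$ is arbitrary, $1/\varphi'$ is analytic, and so has that form on all of $\R$.

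If an exponential term were present, then $\varphi'$ would decay exponentially at one end of the line, so $\varphi$ would not be onto. Thus $1/\varphi'$ is affine and positive on $\R$, hence constant, and $\varphi(x) = kx+l$. Comparing $f$ with the constant vector $I(f)\one$ gives $J(kf) = kI(f)$. By duality, $c'=kc$.
\end{proof}

\section{Confidence and optimism}
\label{sec:conf}

Sinander's comparisons of confidence and optimism use lotteries twice: to hold risk attitude fixed across agents, and to measure the steepness of contracts in utils. In this section, I show that wage contracts can perform both tasks.

\begin{definition}
A \emph{uniform shift} for $\succeq$ is an increasing bijection $\tau : \Pi \to \Pi$, either equal to the identity or without fixed points, such that $w \succeq w'$ if and only if $(\tau(w_s))_s \succeq (\tau(w'_s))_s$. A contract $w$ is \emph{$\succeq$-steeper than} $w'$ if whenever $s>r$, every uniform shift $\tau$ with $\tau(w'_r) = w_r$ satisfies $\tau(w'_s) \leq w_s$.
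\end{definition}

\begin{definition}
Let $\succeq$ and $\succeq'$ be preferences on $W$. Say that $\succeq$ is \emph{more confident than} $\succeq'$ if they have the same uniform shifts and
\begin{equation}
	w \succeq' w' \text{ implies } w \succeq w',
	\quad \text{and} \quad
	w \succ' w' \text{ implies } w \succ w',
	\label{eq:sc}
\end{equation}
whenever $w'$ is constant. Say that $\succeq$ is \emph{more optimistic than} $\succeq'$ if they have the same uniform shifts and \eqref{eq:sc} holds whenever $w$ is $\succeq$-steeper than $w'$.
\end{definition}

Fix wages $\pi_0<\pi_1$, and normalise utilities so that $u(\pi_0)=0$ and $u(\pi_1)=1$. Following \citet{DQ} and \citet{Sinander}, call $c$ \emph{up-shifted from} $c'$ if for all $p,p' \in \Delta(S)$, there are $q,q' \in \Delta(S)$ with $q+q' = p+p'$ and $c(q)+c'(q') \leq c(p)+c'(p')$ such that $p$ first-order stochastically dominates $q'$, and $q$ dominates $p'$.

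\begin{corollary}
\label{cor:conf}
Let $\succeq$ and $\succeq'$ be represented by noisy, normalised unbounded pairs $(c,u)$ and $(c',u')$. Then $\succeq$ is more confident than $\succeq'$ if and only if $u=u'$ and $c \leq c'$. It is more optimistic than $\succeq'$ if and only if $u=u'$ and $c$ is up-shifted from $c'$.
\end{corollary}

\begin{proof}
Each map $\pi \mapsto u^{-1}(u(\pi)+t)$ is a uniform shift for $\succeq$. Conversely, if $\tau$ is a uniform shift, then $(c,u \circ \tau)$ represents $\succeq$, so $u \circ \tau = ku+l$ by Proposition~\ref{prop:noisy}. We must have $k=1$, since otherwise $\tau$ would have exactly one fixed point. The uniform shifts are thus precisely the translations of utility. It follows that $w$ is $\succeq$-steeper than $w'$ exactly if $u(w_s) - u(w'_s)$ is weakly increasing in $s$.

If $\succeq$ and $\succeq'$ have the same uniform shifts, then $\varphi = u' \circ u^{-1}$ has increments $\varphi(x+t) - \varphi(x)$ that do not depend on $x$. So $\varphi$ is affine, and $u=u'$ by normalisation. The converse is immediate.

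Suppose then that $u=u'$. Every random contract has the same utility vector as some contract in $W$, so requiring \eqref{eq:sc} on $W$ is the same as requiring it of random contracts. Propositions~3 and~4 in \citet{Sinander} state that, given $u=u'$, \eqref{eq:sc} holds for all random contracts with $w'$ constant exactly if $c \leq c'$, and for all random contracts with $u(w_s)-u(w'_s)$ weakly increasing exactly if $c$ is up-shifted from $c'$.
\end{proof}

If utility may depend on output, then the level of $u_s$ cannot be separated from a linear term in $c$: an agent who takes pride in success behaves like one for whom success is cheap. Under the conditions of section~\ref{sec:ident}, however, her \emph{belief} under each contract is still identified. It can be compared with the actual distribution of output under that contract, giving a measure of her bias that requires neither lotteries nor data on effort.

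\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

Fix a model $(I,u)$. Write $S_0 = S \cup \{0\}$ and $U_0 = I(U)$, which is an open interval. A \emph{solution} is a family $g = (g_s)_{s \in S_0}$ of locally bounded Borel functions $g_s : U_s \to \R$ that satisfies \eqref{eq:star} for a.e.\ $f \in U$. Solutions on a smaller box are defined in the same way. By Fubini's theorem along the direction $\one$, the preimage under $I$ of a null set is null, so each $g_s$ need only be defined a.e.

By inspection, $(\beta,a)$ is an affine law exactly if $g_s(x) = \beta x + a_s$ is a solution for some $a_0$. Likewise, $(\lambda,b)$ is an exponential law exactly if $g_s(x) = b_s \ee^{-\lambda x}$ is a solution for some $b_0$. Call these the \emph{affine} and the \emph{exponential} solutions.

The proof uses four lemmata. The first derives \eqref{eq:star} without any smoothness hypothesis.

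\begin{lemma}
\label{lem:lip}
Let the model $(J,v)$ represent the same preference as $(I,u)$, and let $\varphi_s = v_s \circ u_s^{-1}$. There is a strictly increasing $\varphi_0 : U_0 \to \R$ with $J \circ \varphi = \varphi_0 \circ I$ on $U$. For each $s \in S_0$, both $\varphi_s$ and its inverse are locally Lipschitz. The functions $g_s = 1/\varphi_s'$ form a solution, and
\begin{equation}
	\partial_s J(\varphi(f)) = p_s(f) g_s(f_s) / g_0(I(f))
	\quad \text{for a.e.\ $f \in U$.}
	\label{eq:belief}
\end{equation}
\end{lemma}

\begin{proof}
The function $\varphi_0$ exists because $I$ and $J \circ \varphi$ order $U$ in the same way.

Fix distinct $s,r \in S$. Choose $f^\circ \in U$ with $f^\circ_s$ arbitrary and with $\varphi_r$ differentiable at $f^\circ_r$; this is possible since $\varphi_r$ is monotone. Let $K \subset U$ be a compact cube centred at $f^\circ$. By full support, there is an $\varepsilon>0$ such that $I$ has slope at least $\varepsilon$ in every coordinate on $K$, and $J$ does on $\varphi(K)$. Let $f$ be close to $f^\circ$ and differ from it only in coordinate $s$. For $t>0$ below a threshold that does not depend on $f$,
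\[
	I(f + t\delta_s) \leq I(f) + t \leq I(f + (t/\varepsilon)\delta_r) .
\]
Since $J \circ \varphi$ orders these two points in the same way,
\begin{align*}
	\varepsilon \, [ \varphi_s(f_s+t) - \varphi_s(f_s) ]
	&\leq J(\varphi(f+t\delta_s)) - J(\varphi(f)) \\
	&\leq J(\varphi(f+(t/\varepsilon)\delta_r)) - J(\varphi(f))
	\leq \varphi_r(f^\circ_r + t/\varepsilon) - \varphi_r(f^\circ_r) .
\end{align*}
The last expression is $O(t)$ and does not depend on $f_s$. So $\varphi_s$ is Lipschitz near $f^\circ_s$. The identity $\varphi_0(I(f)+t) = J(\varphi(f+t\one))$ then shows that $\varphi_0$ is locally Lipschitz. Exchanging the two models gives the same for the inverses. Each $g_s$ is therefore locally bounded and locally bounded away from zero.

Locally Lipschitz maps of $\R^n$ preserve null sets. So for a.e.\ $f \in U$, the functions $I$, $\varphi$, $J$ and $\varphi_0$ are differentiable at $f$, $f$, $\varphi(f)$ and $I(f)$, respectively. The chain rule gives \eqref{eq:belief}, and summing over $s$ gives \eqref{eq:star}.
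\end{proof}

The second lemma is the commutator identity. For a family $g$ and a point $f$, define $h_g(f) \in \R^n$ and a bilinear form on $\R^n$ by
\[
	h_g(f)_s = g_s(f_s) - g_0(I(f))
	\quad \text{and} \quad
	\langle \xi,\zeta \rangle_f = \sum_{s \in S} p_s(f) \xi_s \zeta_s .
\]
By full support, this form is an inner product for a.e.\ $f \in U$.

\begin{lemma}
\label{lem:sym}
Let $g$ and $\tilde g$ be smooth solutions on a box $Q \subseteq U$. Then their derivatives $g'$ and $\tilde g'$ are solutions on $Q$, and
\[
	\langle h_g(f), h_{\tilde g'}(f) \rangle_f = \langle h_{g'}(f), h_{\tilde g}(f) \rangle_f
	\quad \text{for a.e.\ $f \in Q$.}
\]
\end{lemma}

\begin{proof}
For a.e.\ $f \in Q$, equation \eqref{eq:star} holds at $f+t\one$ for a.e.\ small $t$. Since $p(f+t\one) = p(f)$, it then holds for all small $t$ by continuity. Differentiating in $t$ proves the first claim.

Let $X = \sum_s g_s(f_s)\partial_s$ and $\tilde X = \sum_s \tilde g_s(f_s)\partial_s$. These operators have smooth coefficients, so they act on distributions on $Q$, and
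\[
	X \tilde X - \tilde X X = \sum_s ( g_s \tilde g_s' - g_s' \tilde g_s )(f_s) \, \partial_s .
\]
The distributional derivatives of a locally Lipschitz function are its a.e.\ derivatives. Thus \eqref{eq:star} says that $XI = g_0 \circ I$ and $\tilde X I = \tilde g_0 \circ I$. These two functions are again locally Lipschitz, so $X \tilde X I = (g_0 \tilde g_0') \circ I$ and $\tilde X X I = (g_0' \tilde g_0) \circ I$. Subtracting and rearranging, with arguments suppressed,
\[
	\sum_s p_s g_s \tilde g_s' - g_0 \tilde g_0'
	= \sum_s p_s g_s' \tilde g_s - g_0' \tilde g_0
	\quad \text{a.e.\ on $Q$.}
\]
Since $g$, $\tilde g$, $g'$ and $\tilde g'$ all satisfy \eqref{eq:star}, the two sides equal $\langle h_g,h_{\tilde g'} \rangle_f$ and $\langle h_{g'},h_{\tilde g} \rangle_f$.
\end{proof}

\begin{lemma}
\label{lem:solve}
Every solution is a.e.\ equal to the sum of an affine solution and finitely many exponential solutions with distinct exponents.
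\end{lemma}

\begin{proof}
Call a finite linear combination of the functions $x \mapsto \ee^{-\lambda x}$, with $\lambda \in \R$, an \emph{exponential sum}; this includes the constants. Let $g$ be a solution. Fix $f^\circ \in U$ and an $\eta>0$ such that the closed cube of radius $2\eta$ around $f^\circ$ lies in $U$. Let $Q$ be the open cube of radius $\eta/10$ around $f^\circ$.

\medskip\noindent
\emph{Step 1: for a.e.\ $f \in Q$, each coordinate of $t \mapsto h_g(f+t\one)$ is a.e.\ equal on $(-\eta,\eta)$ to an exponential sum.}

By a test function, we mean a smooth function with compact support in $(-\eta,\eta)$. For a test function $\rho$, let $g^\rho_s(x) = \int g_s(x+t)\rho(t) \, \dd t$. By Fubini's theorem and $p(f+t\one)=p(f)$, the family $g^\rho$ is a smooth solution on $Q$. Its derivative is $-g^{\rho'}$. Write
\[
	\bar h(\rho) = h_{g^\rho}(f) = \int h_g(f+t\one) \rho(t) \, \dd t .
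\]
By Lemma~\ref{lem:sym}, any two test functions $\rho$ and $\sigma$ satisfy
\begin{equation}
	\langle \bar h(\rho), \bar h(\sigma') \rangle_f = \langle \bar h(\rho'), \bar h(\sigma) \rangle_f
	\label{eq:adj}
\end{equation}
for a.e.\ $f \in Q$. Both sides are continuous in $\rho$ and $\sigma$ for the $C^1$ norm, in which the test functions are separable. So there is a set $Q' \subseteq Q$ of full measure such that for each $f \in Q'$, the form $\langle \cdot,\cdot \rangle_f$ is an inner product and \eqref{eq:adj} holds for all $\rho$ and $\sigma$.

Fix $f \in Q'$, and let $F \subseteq \R^n$ be the range of the linear map $\bar h$. If $\bar h(\rho)=0$, then by \eqref{eq:adj}, the vector $\bar h(\rho') \in F$ is orthogonal to $F$, and so vanishes. We may therefore define a linear map $M : F \to F$ by
\[
	M \bar h(\rho) = \bar h(\rho') .
\]
By \eqref{eq:adj}, $M$ is self-adjoint. It thus has an orthonormal basis of eigenvectors $\xi_j$, with real eigenvalues $\lambda_j$. The function $y_j(t) = \langle h_g(f+t\one),\xi_j \rangle_f$ satisfies $\int y_j \rho' = \lambda_j \int y_j \rho$ for every $\rho$. Hence $y_j' = -\lambda_j y_j$ as distributions, and $y_j$ is a.e.\ a multiple of $\ee^{-\lambda_j t}$. The component of $h_g(f+t\one)$ orthogonal to $F$ integrates to zero against every test function, so it vanishes a.e. This completes Step~1.

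\medskip\noindent
\emph{Step 2: for each $s \in S$, there is a $\beta$ such that $g_s(x) - \beta x$ near $f^\circ_s$, and $g_0(x) - \beta x$ near $I(f^\circ)$, are a.e.\ equal to exponential sums.}

Let $d(f) = f_s - I(f)$, and let $A$ be the open interval of radius $9\eta/10$ around $f^\circ_s$. By Step~1, for each $f \in Q'$,
\begin{equation}
	x \mapsto g_s(x) - g_0(x - d(f))
	\quad \text{is a.e.\ equal on $A$ to an exponential sum.}
	\label{eq:diff}
\end{equation}
Take $r \neq s$. By Fubini's theorem, some line parallel to $\delta_r$ meets $Q'$ in an uncountable set. By full support, $d$ is strictly decreasing along this line within $Q$. So $d(Q')$ is uncountable, and we may choose $d_0,d_1,d_2 \in d(Q')$ such that $\theta_1 = d_1-d_0$ and $\theta_2 = d_2-d_0$ are positive and have an irrational ratio. Since $|d(f) - d(f^\circ)| < \eta/5$ on $Q$, the sum $\theta_1+\theta_2$ is less than the length of $A$.

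Let $\gamma(x) = g_0(x-d_0)$. By \eqref{eq:diff}, $\gamma(x) - \gamma(x-\theta_i)$ is a.e.\ equal on $A$ to an exponential sum, for $i=1,2$. Let $\Lambda$ be the finite set consisting of zero and the exponents in these two sums, and let $L = \prod_{\lambda \in \Lambda} ( \dd/\dd x + \lambda )$. The operator $L$ annihilates both sums, so the distribution $L\gamma$ has periods $\theta_1$ and $\theta_2$ on $A$.

It follows that $L\gamma$ is constant on $A$. Indeed, by mollifying, it is enough to prove this for a continuous function with both periods on an interval longer than $\theta_1+\theta_2$. Let $\psi$ be its $\theta_1$-periodic extension to $\R$. Then $\psi(x) - \psi(x-\theta_2)$ is $\theta_1$-periodic and vanishes on an interval longer than $\theta_1$, so it vanishes everywhere. Thus $\psi$ has two incommensurable periods on $\R$, and is constant.

We conclude that $(L\gamma)'=0$ on $A$. The characteristic polynomial of this equation has a double root at zero, and its other roots are real and simple. So $\gamma$ is a.e.\ equal on $A$ to $\beta x$ plus an exponential sum. By \eqref{eq:diff}, so is $g_s$, with the same $\beta$. Since $A - d_0$ contains $I(f^\circ)$, this completes Step~2.

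\medskip\noindent
\emph{Step 3: conclusion.}

The point $f^\circ$ was arbitrary. So for each $s \in S_0$, the function $g_s$ is a.e.\ equal to an analytic function on the interval $U_s$, and its local expression holds throughout $U_s$. We may therefore write
\[
	g_s(x) = \beta x + a_s + \sum_{j=1}^m b_{js} \ee^{-\lambda_j x}
	\quad \text{for each $s \in S_0$,}
\]
with distinct non-zero exponents $\lambda_j$. The coefficient $\beta$ is common because each $g_s$ shares it with $g_0$. For a.e.\ $f \in U$, equation \eqref{eq:star} holds at $f+t\one$ for all small $t$. The functions $1$, $t$ and $\ee^{-\lambda_j t}$ are linearly independent on every interval. Comparing their coefficients shows that the affine part and each exponential part separately satisfy \eqref{eq:star} at $f$.
\end{proof}

From now on, we identify each solution with its analytic version, extended to all of $\R$.

\begin{lemma}
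\label{lem:two}
Fix $d \in \R^n$. Of the functions $\gamma(x)=x$ and $\gamma(x) = \ee^{-\lambda x}$ with $\lambda \neq 0$, at most one satisfies
\begin{equation}
	\sum_{s \in S} p_s(f) \gamma(f_s - d_s) = \gamma(I(f))
	\quad \text{for a.e.\ $f \in U$.}
	\label{eq:gamma}
\end{equation}
If a solution satisfies $g_s(x) = g_0(x-d_s)$ for all $s \in S$ and $x$, then either $g_0$ is constant, or such a $\gamma$ exists and $g_0$ is a linear combination of $1$ and $\gamma$.
\end{lemma}

\begin{proof}
For a.e.\ $f \in U$, the vector $\xi = f - d - I(f)\one$ is non-zero and $p(f)$ has full support. Then $\kappa(\lambda) = \sum_s p_s(f) \ee^{-\lambda\xi_s}$ is strictly convex, with $\kappa(0)=1$. At $f$, equation \eqref{eq:gamma} says that $\kappa'(0)=0$ if $\gamma(x)=x$, and that $\kappa(\lambda)=1$ if $\gamma(x) = \ee^{-\lambda x}$. By strict convexity, no two of these conditions can hold together. For the second claim, the affine and exponential parts of $g$ are solutions by Lemma~\ref{lem:solve}, so every non-constant term that appears in $g_0$ satisfies \eqref{eq:gamma}.
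\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \ref{it:rep} holds. By Lemmata~\ref{lem:lip} and \ref{lem:solve}, \eqref{eq:form} holds for a.e.\ $x \in U_s$, and its right-hand side is locally bounded away from zero. Being locally Lipschitz, $\varphi_s$ is the integral of its derivative, so \eqref{eq:form} holds everywhere. This proves \ref{it:form}. The claim about beliefs is \eqref{eq:belief}.

Suppose conversely that \ref{it:form} holds, and let $g$ be the corresponding solution. By \eqref{eq:star} and continuity, $g_0(I(f)) \geq \min_s g_s(f_s) > 0$ for every $f \in U$. Let $\varphi_0$ be an antiderivative of $1/g_0$ on $U_0$, and define $J^\circ = \varphi_0 \circ I \circ \varphi^{-1}$ on the box $V = \varphi(U)$. This function is locally Lipschitz, and its gradient is given a.e.\ by \eqref{eq:belief}. By \eqref{eq:star}, the gradient lies in $\Delta(S)$, and its entries are locally bounded away from zero. Since $V$ is convex, it follows that
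\[
	J^\circ(y) - J^\circ(y') \leq \max_s (y_s - y'_s)
	\quad \text{for all $y,y' \in V$.}
\]
This inequality implies that $J(y) = \inf_{y' \in V} [ J^\circ(y') + \max_s(y_s-y'_s) ]$ is finite on $\R^n$ and equals $J^\circ$ on $V$. By construction, $J$ is a valuation. So $(J,v)$ is a model, and it represents $\succeq$ because $J(v(w)) = \varphi_0(I(u(w)))$.

It remains to bound the dimension. By Lemmata~\ref{lem:sym} and \ref{lem:solve}, any finite set of solutions lies in a finite-dimensional space $G$ of solutions that is closed under differentiation. Choose $f \in U$ at which $p(f)$ has full support, and at which \eqref{eq:star} and the identity in Lemma~\ref{lem:sym} hold for all members of $G$. The linear map $g \mapsto h_g(f)$ sends $G$ into $\{ \xi : p(f) \cdot \xi = 0 \}$, which has dimension $n-1$. If $h_g(f)=0$, then
\[
	\langle h_{g'}(f), h_{g'}(f) \rangle_f = \langle h_g(f), h_{g''}(f) \rangle_f = 0 .
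\]
By induction, every derivative of $g$ lies in the kernel. By analyticity, $g_s(f_s+t) = g_0(I(f)+t)$ for all $s$ and $t$. Lemma~\ref{lem:two}, with $d = f - I(f)\one$, now shows that the kernel has dimension at most two. Hence $\dim G \leq n+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:indep}}
\label{app:indep}

Let $(I,u)$ be an output-independent moral-hazard model of $\succeq$, and let $(J,v)$ be any output-independent model of $\succeq$. We may assume that $J(0)=0$. The maps $\varphi_1,\dots,\varphi_n$ coincide, and $U_0=U_1$. Evaluating $J \circ \varphi = \varphi_0 \circ I$ at constant vectors shows that $\varphi_0 = \varphi_1$. Hence Lemma~\ref{lem:two} applies, with $d=0$, to the solution $g_s = 1/\varphi_1'$.

\begin{proof}[Proof of part (a)]
Suppose that $\varphi_1$ is not affine. We shall construct a costless representation. By Lemma~\ref{lem:two}, \eqref{eq:gamma} holds with $d=0$ for some $\gamma$. Let $\chi(x)=x$ if $\gamma(x)=x$, and let $\chi(x) = \ee^{\lambda x}/\lambda$ if $\gamma(x) = \ee^{-\lambda x}$. Applying $\chi$ to vectors coordinatewise, define $Z = \chi \circ I \circ \chi^{-1}$ on the cube $\chi(U)$. Then
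\[
	\nabla Z(y) \cdot \one = 1
	\quad \text{and} \quad
	\nabla Z(y) \cdot y = Z(y)
	\quad \text{for a.e.\ $y$.}
\]
In the first case, the first identity holds because $I$ is a valuation, and the second is \eqref{eq:gamma}. In the second case, $\partial_s Z(\chi(f)) = p_s(f) \ee^{-\lambda[f_s - I(f)]}$, so the first identity is \eqref{eq:gamma}, and the second holds because $p(f)$ sums to one.

Fix $x \in U_1$ and let $y^\circ = \chi(x)\one$, so that $Z(y^\circ) = \chi(x)$. The two identities give $\nabla Z(y) \cdot (y-y^\circ) = Z(y) - Z(y^\circ)$ a.e. So $Z - Z(y^\circ)$ is linear along almost every ray from $y^\circ$, and by continuity along every ray. Thus $Z(y) - Z(y^\circ)$ is the directional derivative of $Z$ at $y^\circ$ in the direction $y-y^\circ$. By the chain rule, in which the factor $\chi'(x)$ cancels, this equals the directional derivative of $I$ at $x\one$ in the same direction. Since $I$ is convex, the latter is $\max_{q \in P} q \cdot (y-y^\circ)$, where $P$ is the subdifferential of $I$ at $x\one$. Hence $Z(y) = \max_{q \in P} q \cdot y$, and $(P,\chi \circ u)$ is a costless representation.
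\end{proof}

\begin{proof}[Proof of part (b)]
Lowering one wage in a constant contract makes the agent strictly worse off, so every $q \in P$ has full support. We may therefore take $(I,u)$ to be the costless model $(P,z)$. Then $\gamma(x)=x$ satisfies \eqref{eq:gamma} with $d=0$, so $1/\varphi_1'$ is affine by Lemma~\ref{lem:two}. Up to equivalence, $v$ is thus one of
\[
	z, \qquad \log(z-k) \text{ with } k \leq \inf z, \qquad -\log(k-z) \text{ with } k \geq \sup z .
\]
In each case, $J$ is determined on $v(W)$ by $J \circ \varphi = \varphi_1 \circ I$. The first case is $(P,z)$ itself. The second is the moral-hazard model with cost $c_P$, by Example~\ref{ex:costless}. In the third, $J(y) = -\log \min_{q \in P} \sum_s q_s \ee^{-y_s}$ on $v(W)$. For $x \in v(\Pi)$ and small $t \geq 0$, this gives
\[
	J(x\one + t\delta_1) = x - \log( 1 - \bar q + \bar q \, \ee^{-t} ),
	\quad \text{where } \bar q = \max_{q \in P} q_1 \in (0,1) .
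\]
This expression is strictly concave in $t$, so $J$ is not a moral-hazard valuation.
\end{proof}

\end{document}
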